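\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vA}{\mathcal{A}}
\newcommand{\vS}{\mathcal{S}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PMap}{\operatorname{PMap}}
\newcommand{\Ends}{\operatorname{Ends}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\begin{document}

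\title{Which big mapping class groups are co-Hopfian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the mapping class group is co-Hopfian for every infinite-type surface with countably many ends, finitely many of them planar. When there are finitely many ends, it is co-Hopfian exactly if there are at least two ends and no punctures. These appear to be the first co-Hopfian big mapping class groups.

On the flexible side, we embed every big mapping class group in that of the Loch Ness Monster, and we construct injective, non-surjective endomorphisms for every infinite-type surface with a finite, non-zero number of punctures.

On the rigid side, we show for a large class of surfaces that injective homomorphisms are induced by homeomorphisms, with no assumption of continuity or on the images of Dehn twists.
\end{abstract}

\maketitle

\section{Introduction and main results}

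Surfaces in this paper are connected, orientable and second countable. They have no boundary, unless they occur as subsurfaces or as pieces in a construction. We write $\Map(S)$ for the group of isotopy classes of orientation-preserving homeomorphisms of $S$, $\PMap(S)$ for the subgroup acting trivially on the space of ends $\Ends(S)$, and $\Map_c(S)$ for the subgroup of compactly supported classes. When $\pi_1(S)$ is not finitely generated, $S$ has \emph{infinite type} and $\Map(S)$ is called \emph{big}.

\subsection{The co-Hopfian property}
A group is \emph{co-Hopfian} if it is not isomorphic to a proper subgroup of itself. With a few exceptions of low complexity, mapping class groups of finite-type surfaces have this property \cite{IM,BM}. In infinite type, Bavard--Dowdall--Rafi \cite{BDR} showed that isomorphisms come from homeomorphisms, and the AIM problem list \cite[4.5]{AIM} asks whether the groups are co-Hopfian.

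Aramayona--Leininger--McLeay \cite{ALM} found two surfaces for which $\Map(S)$ is not: the once-punctured Loch Ness Monster, and the once-punctured torus minus a Cantor set. They also found uncountably many for which $\PMap(S)$ is not. All of their constructions use punctures. Dickmann \cite{Di} records as unknown the case of the \emph{Loch Ness Monster} itself, the one-ended surface of infinite genus. We know of no earlier example of a big mapping class group that is co-Hopfian. Our main result is the following classification.

\begin{main}\label{thm:class}
Let $S$ be an infinite-type surface with countably many ends, finitely many of which are planar. Then $\Map(S)$ is co-Hopfian if and only if $S$ has no punctures and $\Ends(S)$ is not self-similar.

In particular, if $S$ has finitely many ends, then $\Map(S)$ is co-Hopfian if and only if $S$ has no punctures and at least two ends.
\end{main}

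Self-similarity is recalled in Section~\ref{sec:prelim}. For a countable space of non-planar ends it means that exactly one end has maximal Cantor--Bendixson rank. Each alternative in Theorem~\ref{thm:class} therefore occurs uncountably often. The simplest co-Hopfian example is Jacob's ladder, the surface with two ends, both non-planar.

\subsection{Non-surjective embeddings}
The negative half of Theorem~\ref{thm:class} follows from two results that do not need countability. A mapping class is \emph{finitely supported} if it is supported on a subsurface of finite type.

\begin{main}\label{thm:universal}
Let $\Sigma$ be an infinite-genus surface with self-similar space of ends, for instance the Loch Ness Monster. For every infinite-type surface $S$ there is a continuous injective homomorphism $\Map(S)\to\Map(\Sigma)$ whose image contains no non-trivial finitely supported element. In particular, $\Map(\Sigma)$ is not co-Hopfian.
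\end{main}

\begin{main}\label{thm:punctures}
Let $S$ be an infinite-type surface with a finite, non-zero number of punctures. Then $\Map(S)$ has a continuous injective endomorphism whose image contains no non-trivial finitely supported element. In particular, $\Map(S)$ is not co-Hopfian.
\end{main}

Theorem~\ref{thm:punctures} covers both surfaces of \cite[Theorem 1]{ALM} and, for example, the plane minus a Cantor set. In place of the covering spaces of \cite{ALM} we use ribbon graphs.

\begin{rmk}
Allcock \cite{Al} and Aougab--Patel--Vlamis \cite{AoPV} embedded arbitrary \emph{countable} groups in big mapping class groups by thickening Cayley graphs. We thicken graphs with uncountable vertex stabilizers, which is made possible by the Nielsen--Thurston orders \cite{SW}. Turning a circle action into mapping classes of a Cantor set complement is an idea found in \cite{CC}. The cancellation of boundary twists is modelled on the doubling constructions of \cite{IM,ALM}.
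\end{rmk}

\subsection{Rigidity}
The positive half of Theorem~\ref{thm:class} is a case of the next theorem.

\begin{main}\label{thm:rigid}
Let $S$ and $\Sigma$ be non-compact surfaces without planar ends, let $\overline{\Map_c(S)}\le H\le\Map(S)$, and let $\phi\colon H\to\Map(\Sigma)$ be an injective homomorphism. Assume one of the following:
\begin{enumerate}
\item $\Sigma$ has at least two ends and $\phi(H)\le\PMap(\Sigma)$;
\item some non-empty proper clopen subset of $\Ends(\Sigma)$ has finite $\Map(\Sigma)$-orbit;
\item $\Ends(\Sigma)$ is not self-similar, and contains a point with a countable neighborhood and finite $\Map(\Sigma)$-orbit.
\end{enumerate}
Then there is a homeomorphism $h\colon S\to\Sigma$ with $\phi(g)=hgh^{-1}$ for all $g\in H$.
\end{main}

Together with Theorem~\ref{thm:universal}, this settles the pure case for surfaces without planar ends, whatever their space of ends.

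\begin{cor}\label{cor:pure}
If $S$ is non-compact and has no planar ends, then $\PMap(S)$ is co-Hopfian if and only if $S$ has at least two ends.
\end{cor}

The closest earlier rigidity results assume that $\phi$ is continuous. In addition, \cite[Theorem 3]{ALM} assumes that it preserves Dehn twists. Aramayona--De Pool--Skipper--Tao--Vlamis--Wu \cite{A+} assume that it is surjective, or that it preserves compact support and is irreducible. We deduce continuity, preservation of compact support and irreducibility from injectivity, and then apply their result (Theorem~\ref{thm:A+} below).

We do not obtain a classification for all surfaces. Theorems~\ref{thm:universal} and~\ref{thm:punctures} give the ``only if'' direction of the question below, while Theorem~\ref{thm:rigid} gives the ``if'' direction only in part. For instance, we do not decide the case of a closed surface minus a Cantor set.

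\begin{qu}
Let $S$ have infinite type and finitely many punctures. Is $\Map(S)$ co-Hopfian exactly when $S$ has no punctures and is not an infinite-genus surface with self-similar space of ends?
\end{qu}

\noindent{\bf Plan of the paper.} Section~\ref{sec:prelim} collects background. Theorem~\ref{thm:universal} is proved in Section~\ref{sec:ribbon}, and Theorem~\ref{thm:punctures} in Section~\ref{sec:collars}. Section~\ref{sec:cont} treats continuity and irreducibility. Section~\ref{sec:cuts} completes the proofs of Theorem~\ref{thm:rigid}, Theorem~\ref{thm:class} and Corollary~\ref{cor:pure}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ends}
Homeomorphisms between sets of ends are always required to match up the non-planar ends. With this convention, a surface is determined by its genus and its space of ends. Moreover, every compact, metrizable, totally disconnected space, with any closed subset designated as non-planar, is a space of ends \cite{Ri}. A \emph{puncture} is an isolated planar end.

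Following \cite{MR}, $E=\Ends(S)$ is \emph{self-similar} if in every finite clopen partition of $E$ some part contains a clopen copy of $E$. The \emph{rank} of a point is its Cantor--Bendixson rank. A non-empty countable compact metrizable space is determined by the maximal rank of its points and the finite number $n$ of points of that rank \cite{MS}. It follows that a countable space of non-planar ends is self-similar exactly when $n=1$.

The next lemma is a form of the radial symmetry of \cite[Theorem 5.2]{AoPV}.

\begin{lem}\label{lem:radial}
If $\Sigma$ has infinite genus and $E=\Ends(\Sigma)$ is self-similar, there is a non-planar $x\in E$ such that $E'=E\sm\{x\}$ is homeomorphic to $E'\times\NN$.
\end{lem}

\begin{proof}
By compactness, there is a point $x$ each of whose neighborhoods contains a clopen copy of $E$. It is a limit of non-planar ends, hence non-planar. Let $A\subset E'$ be compact and open, and let $h$ be a clopen embedding of $E$ in a neighborhood $N$ of $x$. Either $x\notin h(A)$, or else $h(x)\ne x$ and small neighborhoods of $h(x)$ contain copies of $E$. In both cases $N\sm\{x\}$ contains a clopen copy of $A$.

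Partition $E'$ into countably many compact open sets, and choose infinitely many copies of each, all disjoint and converging to $x$. This shows that $E'\cong B\sqcup(E'\times\NN)$ for some $B$. Hence $E'\cong E'\sqcup(E'\times\NN)\cong E'\times\NN$.
\end{proof}

\subsection{Mapping class groups}
For $S$ of infinite type, $\Map(S)$ is a Polish group acting faithfully on the set of curves \cite{HMV}. The pointwise stabilizers of finite sets of curves form a neighborhood basis of the identity. So do the subgroups of classes that are the identity on a given compact subsurface. Open subgroups have countable index.

We write $t_s$ for the Dehn twist about $s$. For a subsurface $X\subset S$, we let $\Map_c(X)\le\Map(S)$ consist of the classes with compact support in $X$, and drop the subscript if $X$ is compact. A compact connected subsurface is \emph{one-holed} if its boundary is connected.

Let $X$ be compact and connected, of genus $g\ge3$ with $p$ boundary components. Then $\Map(X)$ is perfect, and is generated by the twists about non-separating curves
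\begin{equation}\label{eq:chain}
\alpha_1,\dots,\alpha_{2g},\ \beta,\ \gamma_1,\dots,\gamma_r \qquad (r\le p+1),
\end{equation}
where the pairs $(\alpha_l,\alpha_{l+1})$, $(\beta,\alpha_4)$ and $(\gamma_i,\alpha_{2g})$ meet once and all other pairs are disjoint \cite[\S4.4.4, \S5.1]{FM}. We also use the following standard fact.

\begin{lem}\label{lem:glue}
Let $X$ be a compact surface cut by two separating curves into consecutive pieces $X',Q,X''$, where $Q$ has genus two and two boundary components. Then $\Map(X)$ is generated by $\Map(X'\cup Q)$ and $\Map(Q\cup X'')$.
\end{lem}

\begin{proof}
If $X$ is closed, Lickorish's generating curves can be drawn so that each lies in one of the two subsurfaces. Now induct on the number of boundary components, using the Birman exact sequence. For a boundary component in $X''$, say, the disk-pushing subgroup is generated by the boundary twist, the pushes along loops in $Q\cup X''$, and their conjugates by $\Map(X'\cup Q)$.
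\end{proof}

\begin{thm}[{\cite[Theorem 4.1]{A+}}]\label{thm:A+}
Let $S$ and $\Sigma$ be non-compact surfaces without planar ends, and let $\psi\colon\overline{\Map_c(S)}\to\overline{\Map_c(\Sigma)}$ be a continuous homomorphism. Suppose that $\psi(\Map_c(S))\le\Map_c(\Sigma)$, and that the image of $\psi$ fixes no curve and no essential simple proper arc. Then $\psi$ is induced by a homeomorphism.
\end{thm}

\subsection{Supports}\label{sec:supports}
Let $\Sigma$ have no planar ends, and fix a complete hyperbolic metric on it with a geodesic pants decomposition. Mapping classes act on subsurfaces with geodesic boundary by straightening.

A \emph{domain} is a relatively compact component of the complement of finitely many disjoint simple closed geodesics. Every compact set lies in a domain. A class $f$ is \emph{trivial} on a domain if some representative is the identity on a compact core of it. Let $\Fix(f)$ be the union of all domains on which $f$ is trivial, and put $Z(f)=\Sigma\sm\Fix(f)$.

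\begin{lem}\label{lem:fix}
Let $f\in\Map(\Sigma)$.
\begin{enumerate}
\item Every compact subset of $\Fix(f)$ is covered by finitely many disjoint domains on which $f$ is trivial. In particular, $f$ fixes every curve drawn in $\Fix(f)$.
\item If $Z(f)$ is compact, then $f\in\Map_c(\Sigma)$.
\item Let $A_1,\dots,A_m$ be closed subsurfaces with compact geodesic boundary in $\Fix(f)$, and let $k\in\Map(\Sigma)$. Then each $kA_i$ has boundary in $\Fix(kfk^{-1})$. A Boolean combination of the $A_i$ meets $Z(f)$ if and only if the same combination of the $kA_i$ meets $Z(kfk^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $f$ is trivial on two domains that meet. The smallest domain $R$ containing both is filled by closed geodesics fixed by $f$. So $f$ preserves $R$ and has finite order on it. Being trivial on a subdomain, it is trivial on $R$. This gives (1).

For (2), take a domain $R\supset Z(f)$. By (1), $f$ is trivial near $\partial R$ and on every domain outside $R$, so it is supported in $\overline R$ by the Alexander method.

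For (3), cover the $\partial A_i$ by domains as in (1). The rest of $\Sigma$ has finitely many components, each inside or outside each $A_i$. Whether such a component lies in $A_i$, and whether it meets $Z(f)$, depend only on isotopy classes.
\end{proof}

\section{Orders and ribbon graphs}\label{sec:ribbon}

This section contains the proof of Theorem~\ref{thm:universal}. Here and in Section~\ref{sec:collars}, $S$ has infinite type and $G=\Map(S)$.

\subsection{Ordered subgroups}
For open subgroups $W\le U$ of $G$, write $W\preceq U$ if $U/W$ has a $U$-invariant linear order. Lexicographic orders show that $\preceq$ is transitive. Also, if $W\preceq U$ and $U'\le U$, then $W\cap U'\preceq U'$.

Call an open subgroup $U$ \emph{ordered} if every open subgroup of $G$ contains an open $W$ with $W\preceq U$. Conjugates and open subgroups of ordered subgroups are ordered. Moreover:
\begin{equation}\label{eq:common}
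\text{if $U,U'$ are ordered, there are arbitrarily small open $W$ with $W\preceq U$ and $W\preceq U'$.}
\end{equation}
Indeed, choose small $W_1\preceq U$ and $W_2\preceq U'$ inside $U\cap U'$. Then $W=W_1\cap W_2$ satisfies $W\preceq W_1$ and $W\preceq W_2$.

Write $S=\HH^2/\pi_1(S)$, with the punctures realized as cusps. Let $\Lambda\subset\partial\HH^2$ be the countable set of fixed points of hyperbolic elements. Lifts of mapping classes act on $\Lambda$ and on the parabolic fixed points, preserving the cyclic order. Let $\xi$ be a hyperbolic or parabolic fixed point, and let $\lambda\in\Lambda$ be such that no non-trivial deck transformation fixes both $\xi$ and $\lambda$. Let $U(\xi,\lambda)\le G$ consist of the classes having a lift that fixes $\xi$ and $\lambda$.

\begin{lem}\label{lem:ordered}
The subgroup $U=U(\xi,\lambda)$ is open and ordered.
\end{lem}

\begin{proof}
The lift is unique, so $U$ acts on the linearly ordered set $\Lambda\sm\{\xi\}$. Let $W\le U$ be the stabilizer of a finite tuple. It is open, since it contains every class that is the identity on a connected compact subsurface carrying the relevant based loops. The lexicographic order on tuples shows that $W\preceq U$. If the tuple contains the endpoints of lifts of given curves, then $W$ fixes these curves. So such subgroups $W$ are arbitrarily small.
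\end{proof}

\subsection{The graph}
A cyclic order is \emph{dense} if between any two elements there is a third.

\begin{defn}
A \emph{ribbon $G$-graph} is a countable simple graph with an action of $G$ and a $G$-invariant choice of dense cyclic order on the infinite set of neighbors of each vertex, such that:
\begin{enumerate}
\item vertex stabilizers are open, and no edge is inverted;
\item every non-trivial element of $G$ moves infinitely many vertices;
\item apart from finitely many exceptional vertices, any two vertices have infinitely many common neighbors.
\end{enumerate}
\end{defn}

By (3), such a graph remains connected and non-planar after any finite set of vertices is deleted.

\begin{lem}\label{lem:graph}
Let $\vV_0$ be a countable $G$-set with at least two elements whose point stabilizers are ordered. There is a ribbon $G$-graph with vertex set $\vV\times\QQ$, for some $G$-set $\vV\supset\vV_0$ and the trivial action on $\QQ$, such that adjacency depends only on the first coordinates. Its cyclic orders are obtained by closing up invariant dense linear orders without endpoints.
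\end{lem}

\begin{proof}
Let $N_1\supset N_2\supset\cdots$ be open subgroups with trivial intersection. Start with $\vV_0$ and no edges, and suppose $\vV_{k-1}$ has been built, with ordered stabilizers. For each $G$-orbit of ordered pairs of distinct vertices in $\vV_{k-1}$, choose a representative $(v,w)$. By \eqref{eq:common} there is an open $W\le N_k$ with $W\preceq G_v$ and $W\preceq G_w$. Add a copy of $G/W$ to the vertex set, and join $gW$ to $gv$ and $gw$. This defines $\vV_k$.

In $\vV=\bigcup\vV_k$, any two vertices have infinitely many common neighbors. The action is faithful and inverts no edge. Each $G_v$-orbit of neighbors of a vertex $v$ is either a point or of the form $G_v/W$ with $W\preceq G_v$. Placing these orbits one after another gives a $G_v$-invariant linear order on the neighbors of $v$. Do this for one vertex in each $G$-orbit and transport the result.

Finally, join $(v,a)$ to $(w,b)$ whenever $v$ and $w$ are adjacent, and order neighbors lexicographically.
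\end{proof}

\subsection{The surface}
Every countable dense cyclic order is isomorphic to the order on the \emph{gaps} (complementary intervals) of a Cantor set in the circle. An isomorphism between two such orders is induced by a unique homeomorphism of circles that is affine on gaps.

Let $\Gamma$ be a ribbon $G$-graph. For each vertex $v$, take a closed disk with a Cantor set removed from its boundary, and label the gaps, in order, by the neighbors of $v$. For each edge, attach a band $[0,1]\times(0,1)$ affinely to the two corresponding gaps, respecting orientations. The result is an oriented surface $\Sigma(\Gamma)$ without boundary. It contains $\Gamma$, and its disks and bands form a locally finite family.

The group $G$ acts on $\Sigma(\Gamma)$ by orientation-preserving homeomorphisms. On disks it acts by coning the homeomorphisms of circles. On bands it acts by the identity in the given coordinates, after orienting the edges $G$-invariantly. The action is continuous, because vertex stabilizers are open and a circle homeomorphism fixing all sufficiently long gaps is uniformly close to the identity.

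\begin{prop}\label{prop:monster}
The surface $\Sigma(\Gamma)$ is the Loch Ness Monster, and no non-trivial element of $G$ acts on it as a finitely supported mapping class.
\end{prop}

\begin{proof}
Let $\Phi$ be a finite set of vertices and $r<1$. Take the concentric closed disks of radius $r$ at the vertices of $\Phi$. For each edge with both endpoints in $\Phi$, add the closed middle portion of its band, of relative width $r$, and the two sectors over it. These compact sets exhaust $\Sigma(\Gamma)$.

Consider the complement of one of them. Each remaining piece of a disk at $v\in\Phi$ is adjacent to infinitely many entire gaps, by density. One of these leads to a vertex outside $\Phi$. The remaining pieces of bands are attached to remaining pieces of disks, and $\Gamma\sm\Phi$ is connected. So the complement is connected. It is non-planar, because $\Gamma\sm\Phi$ is. This proves the first assertion.

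Let $g\neq1$, and let $\Phi$ be any finite set of vertices. Choose $v\notin\Phi$ with $gv\neq v$, and an embedded cycle $c$ in $\Gamma\sm\Phi$ that passes through $v$ and avoids $g^{-1}v$. The transverse arc in the band of an edge of $c$ at $v$ is a properly embedded line. It meets $c$ once and misses $gc$. Hence $g$ moves the homology class of $c$. A finite-type subsurface meets only finitely many disks and bands, so $g$ is not finitely supported.
\end{proof}

The second half of this proof applies unchanged if we take connected sums inside bands, or remove or reglue the central parts of finitely many disks, equivariantly. We use this below without further comment.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By Lemmas~\ref{lem:ordered} and~\ref{lem:graph}, there is a ribbon $G$-graph $\Gamma$. Let $x$ and $E'$ be given by Lemma~\ref{lem:radial}. Partition $E'$ into compact open sets $E_1,E_2,\dots$, and choose surfaces $T_i$ with $\Ends(T_i)\cong E_i$.

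The edges joining two vertices of $\vV\times\{i\}$ form an infinite $G$-invariant set. In the band of each such edge, take a connected sum with a copy of $T_i$, always in the same way. The action of $G$ extends continuously by permuting the copies.

The new surface has infinite genus. Its space of ends is the one-point compactification of $E'\times\NN\cong E'$ by a non-planar end, so it is homeomorphic to $\Sigma$. By Proposition~\ref{prop:monster}, the resulting homomorphism $G\to\Map(\Sigma)$ sends no non-trivial element to a finitely supported one. In particular it is injective, and its image contains no Dehn twist.
\end{proof}

\section{Collars}\label{sec:collars}

We now prove Theorem~\ref{thm:punctures}. Suppose that $S$ has $p$ punctures, with $1\le p<\infty$.

\subsection{Circles at the punctures}
Choose a parabolic fixed point $\xi_i$ over the $i$-th puncture, and a generator $\tau_i$ of its stabilizer. Let $\Lambda_i$ denote $\Lambda$ with the linear order coming from $\partial\HH^2\sm\{\xi_i\}$. The set $\vA_i=\Lambda_i/\langle\tau_i\rangle$ is cyclically ordered. The group $G$ acts on $\vA=\bigsqcup\vA_i$, by means of lifts taking $\xi_i$ to the appropriate $\xi_j$. The point stabilizers are the ordered subgroups $U(\xi_i,\lambda)$.

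This action is faithful. Indeed, an element of the kernel has a lift fixing $\xi_1$ and a point of $\Lambda_1$. That lift preserves the order and every $\langle\tau_1\rangle$-orbit, so it fixes $\Lambda$ pointwise.

Let $C_i$ be a circle containing a Cantor set whose gaps are labelled by $\vA_i\times\QQ$, in the lexicographic cyclic order. Then $G$ acts continuously on $C=\bigsqcup C_i$, and faithfully on the union of the Cantor sets.

A \emph{collar} is an oriented, possibly disconnected, surface $Q$ with oriented boundary $C$, together with a continuous orientation-preserving action of $G$ extending the action on $C$. Let $S^\circ$ be $S$ with open cusp neighborhoods removed, and let $\partial_i$ be its $i$-th boundary circle.

\begin{lem}\label{lem:collar}
For every collar $Q$ there is a surface $S_Q$, obtained by joining each $\partial_i\subset S^\circ$ to $C_i\subset Q$ by an annulus, and a continuous homomorphism $G\to\Map(S_Q)$ that restricts to the given action on $Q$.
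\end{lem}

\begin{proof}
Parametrize the $\partial_i$ by $\RR/\ZZ$, compatibly with the orientation. Let $\widehat G$ be the group of orientation-preserving homeomorphisms of $S^\circ$ that permute the $\partial_i$ respecting the parametrizations, up to isotopy relative to the boundary. Then $G$ is the quotient of $\widehat G$ by the discrete subgroup generated by the twists $t_{\partial_i}$.

Choose a lift $x_i$ of $0\in\partial_i$ on the horocycle at $\xi_i$. An element of $\widehat G$ taking $\partial_i$ to $\partial_j$ has a unique lift taking $x_i$ to $x_j$, and this lift induces an order isomorphism $\Lambda_i\to\Lambda_j$. The gaps of the universal cover $\widetilde C_i$ are labelled by $\Lambda_i\times\QQ$. We therefore get an action $\rho$ of $\widehat G$ on $\bigsqcup\widetilde C_i$ lifting the action on $C$. The twist $t_{\partial_i}$ acts on $\widetilde C_i$ as a generator of the deck group, and trivially on the other lines.

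Identify the $C_i$ with $\RR/\ZZ$, either all preserving or all reversing orientation, and insert annuli $\RR/\ZZ\times[0,1]$ running from $\partial_i$ to $C_i$. For either choice the result $S_Q$ is orientable. Extend $\hat g\in\widehat G$ over $Q$ by the action of its image in $G$, and over the annuli by
\[ (x,u)\longmapsto\big((1-u)x+u\,\rho(\hat g)(x),\,u\big). \]
Two homeomorphisms of annuli that preserve $u$, and have lifts agreeing on both boundary lines, are isotopic relative to the boundary by linear interpolation. Hence we obtain a continuous homomorphism $\widehat G\to\Map(S_Q)$.

The extension of $t_{\partial_i}$ is a Dehn twist on the $i$-th annulus. Its handedness is the same for all $i$, and it is reversed if we switch our choice of identifications. Make the choice for which it cancels $t_{\partial_i}$. Then the homomorphism descends to $G$.
\end{proof}

\subsection{Recovering the surface}
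Apply Lemma~\ref{lem:graph} to two disjoint copies $\vA',\vA''$ of $\vA$. Add a vertex $z_i'$ joined to $\vA_i'\times\QQ$ and a vertex $z_i''$ joined to $\vA_i''\times\QQ$, with the lexicographic cyclic orders on their neighbors. An old vertex gains at most one neighbor, which we place first in its linear order. This gives a ribbon $G$-graph $\Gamma$.

Each of the families $\{z_i'\}$ and $\{z_i''\}$ of disks in $\Sigma(\Gamma)$ can be modified equivariantly in two ways. We may \emph{puncture} it, by removing the centers. Or we may \emph{open} it, by removing the concentric open disks of radius $1/2$, which creates a boundary isomorphic to $C$ as a $G$-space.

\begin{proof}[Proof of Theorem~\ref{thm:punctures}]
It suffices to find a continuous homomorphism $G\to\Map(S')$, with $S'\cong S$, that sends no non-trivial element to a finitely supported one. There are three cases.

\smallskip
\noindent\emph{Some planar end is not a puncture.} As there are finitely many punctures, $\Ends(S)$ contains a clopen Cantor set of planar ends. Let $Q$ be $C\times[0,\infty)$ with the Cantor sets removed from $C\times\{1\}$, with the product action. Then $S_Q$ has the genus of $S$, and its space of ends is the disjoint union of $\Ends(S)$ and a planar Cantor set. So $S_Q\cong S$. Every non-trivial element of $G$ moves a non-isolated end of $S_Q$, and hence is not finitely supported.

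\smallskip
\noindent\emph{All planar ends are punctures, and there are infinitely many non-planar ends.} Let $Q$ be $\Sigma(\Gamma)$ with the first family punctured and the second opened. Then $\Ends(S_Q)$ is $\Ends(S)$ with one isolated non-planar end added. If $S$ has infinitely many isolated ends, shifting along a convergent sequence of them shows that $S_Q\cong S$.

Otherwise $\Ends(S)$ contains a clopen Cantor set of non-planar ends. In that case, first take a connected sum, in every band of $Q$, with the surface whose ends form a non-planar Cantor set. Now a non-planar Cantor set is added to $\Ends(S)$, and again $S_Q\cong S$. Proposition~\ref{prop:monster} gives the claim about supports.

\smallskip
\noindent\emph{There are finitely many ends, $n\ge 1$ of them non-planar.} Take $n$ copies of $\Sigma(\Gamma)$ with alternating orientations, and puncture the first family in the first copy. For $k<n$, open the second family in copy $k$ and the first family in copy $k+1$, and glue them by the identity of $C$. The resulting $G$-surface has $p$ punctures and $n$ other ends, all non-planar, so it is homeomorphic to $S$. Proposition~\ref{prop:monster} applies once more.
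\end{proof}

\section{Continuity and torsion}\label{sec:cont}

For the rest of the paper, $S$, $\Sigma$, $H$ and $\phi$ are as in Theorem~\ref{thm:rigid}. Hypotheses (1)--(3) are not used in this section. Put $G_c=\Map_c(S)$ and $P=\overline{G_c}$.

Call a compact connected subsurface $K\subset S$ of genus at least three \emph{principal} if each complementary component is non-compact and has connected boundary. These components have infinite genus, so $U_K=\Map_c(S\sm K)$ is generated by the twists about non-separating curves disjoint from $K$. Principal subsurfaces exhaust $S$, and the $U_K$ form a neighborhood basis of the identity in $G_c$.

The homomorphism $\phi$ is not assumed continuous, but its restriction to $G_c$ is. The proof is a diagonal argument of the kind introduced in \cite{DNT}.

\begin{lem}\label{lem:cont}
The restriction $\phi|_{G_c}$ is continuous, and extends to a continuous injective homomorphism $\psi\colon P\to\Map(\Sigma)$.
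\end{lem}

\begin{proof}
Suppose that an open subgroup $N\le\Map(\Sigma)$ contains no $\phi(U_K)$. Then there are disjoint one-holed subsurfaces $B_n$ of genus three, leaving every compact set, with $\phi(\Map(B_n))\not\le N$. The product $\Pi=\prod_n\Map(B_n)$ lies in $P$, and $L=\Pi\cap\phi^{-1}(N)$ has countably many cosets $L_1,L_2,\dots$ in it.

Partition $\NN$ into infinite sets $I_1,I_2,\dots$, and let $\Pi_k$ be the product over $I_k$. If no $L_k$ projected onto $\Pi_k$, we could choose an element of $\Pi$, factor by factor, lying in no $L_k$. So $L$ projects onto some $\Pi_k$. It follows that $L\cap\Pi_k$ is normal in $\Pi_k$, with countable quotient.

For $n\in I_k$, the image of $\Map(B_n)$ in this quotient is perfect and non-trivial. Choose $x_n,y_n\in\Map(B_n)$ whose images do not commute. For $J\subset I_k$, the image of $\prod_{n\in J}x_n$ commutes with that of $y_n$ exactly when $n\notin J$. This gives uncountably many distinct elements, a contradiction.

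Thus $\phi|_{G_c}$ is continuous, and it extends to $P$ because $\Map(\Sigma)$ is Polish. If $\psi(g)=1$, then $\phi(t_{gc})=\psi(gt_cg^{-1})=\phi(t_c)$ for every curve $c$. As $\phi$ is injective, $g$ fixes every curve, and so $g=1$.
\end{proof}

The next lemma is where the absence of punctures is decisive.

\begin{lem}\label{lem:escape}
For every domain $Y\subset\Sigma$ there is a compact subsurface $X\subset S$ such that every simple closed geodesic fixed by $\phi(\Map(X))$ is disjoint from $Y$. Moreover, $\psi(P)$ fixes no curve and no essential simple proper arc.
\end{lem}

\begin{proof}
We first show that $P$ contains a copy of $F=(\ZZ/3)^2$. Take a locally finite family of disjoint one-holed tori in $S$ accumulating at every end, and a homomorphism $H_1(S)\to F$ that is surjective on each of them. In the associated cover, each complementary component of a principal subsurface has connected preimage. So the cover is homeomorphic to $S$, and its deck group fixes every end. Hence $F\le\PMap(S)$. The quotient $\PMap(S)/P$ is a product of copies of $\ZZ$ \cite{ArPV}, so $F\le P$.

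Enlarge $Y$ so that $\psi(F)$ preserves it and acts faithfully on it. By continuity, there are $g_1,g_2\in G_c$ such that $\phi(g_1)$ and $\phi(g_2)$ agree on $Y$ with two generators of $\psi(F)$. Choose $X$ containing the supports of $g_1$ and $g_2$.

Suppose that a geodesic $c$ fixed by $\phi(\Map(X))$ meets $Y$, and let $R$ be the smallest domain containing $Y\cup c$. The group $\phi(\langle g_1,g_2\rangle)$ permutes a finite set of closed geodesics filling $R$, so its image in $\Map(R)$ is finite. By Nielsen realization \cite{Ke}, this image is a group of orientation-preserving isometries preserving a closed geodesic. It is therefore cyclic or dihedral. But it surjects onto $F$, by restriction to $Y$. This contradiction proves the first assertion, and shows that $\psi(P)$ fixes no curve.

Finally, suppose $\psi(F)$ fixes an essential proper arc $\ell$. Choose $Y$ as above, meeting $\ell$ essentially, and put $\ell$ in minimal position with $\partial Y$. Elements of odd order preserve the orientation of $\ell$, and hence fix each of the finitely many oriented segments of $\ell\cap Y$. A finite-order mapping class of $Y$ fixing an oriented essential arc is trivial, which is again a contradiction.
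\end{proof}

\section{Invariant sets of ends}\label{sec:cuts}

In this section we prove Theorem~\ref{thm:rigid}. The main step is Proposition~\ref{prop:compact}, a Helly-type argument in the spirit of \cite{Br}. All curves in $S$ are from now on non-separating, and we put $f_s=\phi(t_s)$.

\subsection{Generators}
The curves $\gamma_i$ in \eqref{eq:chain} may separate in pairs. We need a generating set without this defect.

\begin{lem}\label{lem:generators}
Given a curve $s$ and a compact subset of $S$, there is a principal subsurface $X$ containing both such that $\Map(X)$ is generated by the twists about a finite set of curves $\vS\ni s$, any two of which lie in a common one-holed subsurface.
\end{lem}

\begin{proof}
Choose $X$ with $2g\ge p+10$. In \eqref{eq:chain}, replace $\gamma_i$ by $\gamma_i'=w_i(\gamma_i)$, where $w_i=t_{\alpha_{2g-i+1}}\cdots t_{\alpha_{2g}}$. The twists about the new collection $\vS$ still generate.

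The curve $w_i(\gamma_j)$ meets $\alpha_{2g-i}$ and $\alpha_{2g-i+1}$ once each, and misses $\beta$ and the other $\alpha_l$. For $i<j$ it follows that
\[ i(\gamma_j',\gamma_i')=i\big(t_{\alpha_{2g-i}}w_i(\gamma_j),\,w_i(\gamma_i)\big)=1, \]
because $w_i(\gamma_i)$ and $w_i(\gamma_j)$ are disjoint and each meets $\alpha_{2g-i}$ once. So any two curves of $\vS$ meet at most once.

Two curves that meet once lie in a one-holed torus. Distinct curves of $\vS$ have different mod $2$ intersection numbers with some $\alpha_l$. Hence two disjoint ones do not jointly separate, and they lie in a one-holed subsurface of genus two. Applying an element of $\Map(X)$, we may assume that $s\in\vS$.
\end{proof}

\subsection{Cuts}\label{sec:cutsub}
In this subsection, suppose that $\phi(G_c)$ preserves a non-empty proper clopen set $E_+\subset\Ends(\Sigma)$. A \emph{cut} is a closed subsurface of $\Sigma$ with compact geodesic boundary whose set of ends is $E_+$. The symmetric difference of two cuts is relatively compact.

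Fix a cut $A$. For $g\in G_c$, let $A_g$ be the cut $\phi(g)A$. By Lemma~\ref{lem:cont}, there is a principal $K$ such that $\phi(U_K)$ is trivial on a domain containing $\partial A$. Thus $A_{gu}=A_g$ for all $u\in U_K$. Let $V_1,\dots,V_m$ be the components of $S\sm K$, and write $Z(s)=Z(f_s)$.

\begin{lem}\label{lem:key}
For every curve $s$ and every $i$ there is a set $Z_i(s)\subset Z(s)$ with the following property. If $g\in G_c$ and $s\subset gV_i$, then
\[ \partial A_g\cap Z(s)=\emptyset\qquad\text{and}\qquad A_g\cap Z(s)=Z_i(s). \]
\end{lem}

\begin{proof}
Enlarge $K$ to a principal $K_1$ by adding, in each $V_j$, a surface of genus two with two boundary components. Let $k_1,\dots,k_r$ generate $\Map(K_1)$. By Lemma~\ref{lem:cont}, a curve $s_i\subset V_i\sm K_1$ can be chosen so far out that $Z(s_i)$ misses $\partial A$ and all the sets $A\sd A_{k_j}$.

Every $k\in\Map_c(S\sm s_i)$ commutes with $t_{s_i}$. So, by Lemma~\ref{lem:fix}(3), $\partial A_k$ misses $Z(s_i)$, and the elements $k$ with
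\[ A_k\cap Z(s_i)=A\cap Z(s_i) \]
form a subgroup. This subgroup contains the $k_j$ and $U_K\cap\Map_c(S\sm s_i)$. By repeated use of Lemma~\ref{lem:glue}, it is all of $\Map_c(S\sm s_i)$.

Now suppose that $s\subset gV_i$ and $s\subset g'V_i$. Multiplying $g$ and $g'$ on the right by elements of $U_K$, we may assume that both take $s_i$ to $s$, with the same orientation. Then $g^{-1}g'\in\Map_c(S\sm s_i)$. Apply the previous paragraph to $k=g^{-1}g'$, and translate by $\phi(g)$ using Lemma~\ref{lem:fix}(3).
\end{proof}

Each $Z_i(s)$ is clopen in $Z(s)$. We partition $Z(s)$ into three clopen sets:
\[ Z_+(s)=\bigcap_i Z_i(s),\qquad Z_-(s)=Z(s)\sm\bigcup_iZ_i(s),\qquad Z_0(s)=Z(s)\sm\big(Z_+(s)\cup Z_-(s)\big). \]
The set $Z_0(s)$ is compact, as it is covered by finitely many symmetric differences of cuts. By Lemma~\ref{lem:fix}(3), whether one of the three sets is empty does not depend on $s$.

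\begin{prop}\label{prop:compact}
If $\phi(G_c)$ preserves a non-empty proper clopen subset of $\Ends(\Sigma)$, then $\phi(G_c)\le\Map_c(\Sigma)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:fix}(2), it suffices to show that $Z_+(s)$ and $Z_-(s)$ are empty. Replacing $E_+$ by its complement exchanges them, so suppose that there is a point $y\in Z_+(s)$.

\smallskip
\noindent\emph{Case 1: $Z(s)=Z_+(s)$.} The same then holds for every curve. So $Z(c)\subset A$ for every curve $c$ disjoint from $K$, and $Z(c)$ lies in some cut for every other curve $c$. By Lemma~\ref{lem:glue}, $G_c$ is generated by the twists about curves disjoint from $K$, together with finitely many other twists. Hence the sets $Z(c)$ for all these generators lie in a finite union of cuts. The complement of this union is a neighborhood of an end, so it contains an essential curve. That curve is fixed by $\phi(G_c)$, contradicting Lemma~\ref{lem:escape}.

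\smallskip
\noindent\emph{Case 2: there is a point $y'\in Z(s)\sm Z_+(s)$.} Let $\sigma$ be an arc from $y$ to $y'$, and let $Y\supset\sigma$ be a domain. Take $X$ as in Lemma~\ref{lem:escape}, and enlarge it so that Lemma~\ref{lem:generators} provides a set $\vS\ni s$.

Any two curves $a,b\in\vS$, possibly equal, lie in a one-holed subsurface, which an element of $G_c$ can move into any $V_i$. So there are $g_1,\dots,g_m\in G_c$ with $a\cup b\subset g_iV_i$. Put $I_{ab}=I_{ba}=\bigcap_iA_{g_i}$. By Lemma~\ref{lem:key}, for $c\in\{a,b\}$ the set $I_{ab}$ contains $Z_+(c)$ in its interior and misses $Z(c)\sm Z_+(c)$. Define the closed set
\[ W=\bigcup_{a\in\vS}\ \bigcap_{b\in\vS}I_{ab}. \]
Let $c\in\vS$. The term with $a=c$ shows that $Z_+(c)$ lies in the interior of $W$. The $a$-th term is contained in $I_{ac}$, so $W$ misses $Z(c)\sm Z_+(c)$. Therefore the frontier of $W$, which is a finite union of compact geodesic segments, lies in $\Fix(f_c)$ for every $c\in\vS$.

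Thickening $W$ slightly, we may assume that $\partial W$ is a compact $1$-manifold in $\bigcap_{c\in\vS}\Fix(f_c)$ separating $y$ from $y'$. Let $\delta$ be a component of $\partial W$. It lies in a domain $O$ on which $f_s$ is trivial, and $y,y'\notin O$.

If $\delta$ is inessential, it contracts in $O$. Otherwise $\delta$ is fixed by $\phi(\Map(X))$, so its geodesic representative misses $Y$. Moreover, $\delta$ is homotopic to this geodesic by a homotopy that stays in $O$ until the final time. In both cases the homotopy avoids $y$ and $y'$, so $\delta$ has even intersection number with $\sigma$. This holds for all components, which is impossible since $\partial W$ separates the endpoints of $\sigma$.
\end{proof}

\subsection{Countable sets of ends}
To treat hypothesis (3), we run the same argument on the ends of a fixed rank. The use of the lantern relation together with disjoint supports also appears in \cite{A+}.

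By Lemma~\ref{lem:cont}, clopen sets of ends have open stabilizers in $G_c$. The same is true of an end with a countable neighborhood, since it is the unique point of maximal rank in some clopen set. An open normal subgroup of $G_c$ contains a non-separating twist, and so equals $G_c$. Consequently,
\begin{equation}\label{eq:finite}
\text{every finite $\phi(G_c)$-orbit of such ends, or of clopen sets, is a singleton.}
\end{equation}

\begin{prop}\label{prop:countable}
Under hypothesis \textup{(3)} of Theorem~\ref{thm:rigid}, $\phi(G_c)$ preserves a non-empty proper clopen subset of $\Ends(\Sigma)$.
\end{prop}

\begin{proof}
Let $x$ be the given end and $\alpha$ its rank. By \eqref{eq:finite}, $\phi(G_c)$ fixes $x$. Call a countable clopen set \emph{admissible} if $x$ is its unique point of maximal rank. Admissible sets exist and are permuted by $\phi(G_c)$. They are self-similar, and hence proper. Suppose that none of them is invariant.

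Let $A$ be admissible and choose a principal $K$ with $\phi(U_K)A=A$. The group $G_c$ is generated by $U_K$ and finitely many further elements $k_j$. Each set $A\sd\phi(g)A$ is thus covered by translates of the compact countable sets $A\sd\phi(k_j)A$. So there is a largest rank $\beta(A)<\alpha$ of a point in any of these sets. Choose $A$ with $\beta=\beta(A)$ minimal, and let $\Theta$ be the set of ends of rank $\beta$. The sets $A_g=\phi(g)A\cap\Theta$ have pairwise finite symmetric differences.

Now let $Z(s)$ denote the set of points of $\Theta$ moved by $f_s$. Any finite subset of $\Theta$ misses $Z(s)$ when $s$ is far enough out. The proof of Lemma~\ref{lem:key} therefore applies, and shows that $Z_i(s)=A_g\cap Z(s)$ does not depend on the choice of $g$ with $s\subset gV_i$. Define $Z_\pm(s)$ and $Z_0(s)$ as before. These sets are $f_s$-invariant, and $Z_\pm(ks)=\phi(k)Z_\pm(s)$ for $k\in G_c$.

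\smallskip
\noindent\emph{The set $Z_0(s)$ is empty.} Let $s'$ be disjoint from $s$, with $s\cup s'$ non-separating. For all $i,j$ there is $g\in G_c$ with $s\subset gV_i$ and $s'\subset gV_j$. Hence a point of $Z(s)\cap Z(s')$ lies in $Z_i(s)$ if and only if it lies in $Z_j(s')$. As $i$ is arbitrary, such a point is not in $Z_0(s)$. So $f_{s'}$ fixes $Z_0(s)$ pointwise.

Take a four-holed sphere with connected complement having $s$ as a boundary curve. The lantern relation writes $t_s$ as a product of six twists $t_{s'}^{\pm1}$ about curves $s'$ of the above kind. Thus $f_s$ fixes $Z_0(s)$ pointwise, which forces $Z_0(s)=\emptyset$.

\smallskip
\noindent\emph{The sets $Z_+=\bigcup_sZ_+(s)$ and $Z_-=\bigcup_sZ_-(s)$ are disjoint.} Let $X$ and $\vS$ be as in Lemma~\ref{lem:generators}. Any two curves $a,b\in\vS$ lie in a common $gV_1$, so $A_g$ contains $Z_+(a)$ and misses $Z_-(b)$. Hence $\bigcup_{c\in\vS}Z_+(c)$ and $\bigcup_{c\in\vS}Z_-(c)$ are disjoint. Each $f_c$ preserves $Z_+(c)$ and $Z_-(c)$ and fixes all other points, so both unions are $\phi(\Map(X))$-invariant. They therefore contain $Z_+(s)$ and $Z_-(s)$, respectively, for every curve $s\subset X$. Since $X$ is arbitrarily large, the claim follows.

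\smallskip
The same invariance argument shows that the unions defining $Z_\pm$ may be restricted to any set of curves whose twists generate $G_c$. Use the curves disjoint from $K$ together with finitely many others. For the former, $Z_+(s)\subset A$ and $Z_-(s)\cap A=\emptyset$. For the latter, this holds up to finite sets. Hence $Z_+\sm A$ and $Z_-\cap A$ are finite. All points of $\Theta$ outside $Z_+\cup Z_-$ are fixed by $\phi(G_c)$. So
\[ \big((A\cap\Theta)\cup Z_+\big)\sm Z_- \]
is invariant, and differs from $A\cap\Theta$ in finitely many points.

Choose disjoint countable clopen neighborhoods of these points, each containing no other point of rank at least $\beta$. Let $A'$ be the symmetric difference of $A$ with their union. Then $A'$ is admissible, and no set $A'\sd\phi(g)A'$ contains a point of rank at least $\beta$. This contradicts the choice of $A$.
\end{proof}

\subsection{Conclusion}

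\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The group $\phi(G_c)$ preserves a non-empty proper clopen set of ends. This is clear under (1), follows from \eqref{eq:finite} under (2), and is Proposition~\ref{prop:countable} under (3). By Proposition~\ref{prop:compact}, $\phi(G_c)\le\Map_c(\Sigma)$. By Lemmas~\ref{lem:cont} and~\ref{lem:escape}, the extension $\psi$ then satisfies all the hypotheses of Theorem~\ref{thm:A+}. So $\psi$ is induced by a homeomorphism $h\colon S\to\Sigma$.

Let $g\in H$, and let $c$ be any essential curve in $S$, separating or not. Both $\phi(g)$ and $hgh^{-1}$ conjugate $\phi(t_c)=ht_ch^{-1}$ to $\phi(t_{gc})=ht_{gc}h^{-1}$. They therefore agree on every curve of $\Sigma$, and so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The planar ends form a finite open set, so they are all punctures. As $S$ has infinite type, it has infinite genus. If $S$ has a puncture, Theorem~\ref{thm:punctures} shows that $\Map(S)$ is not co-Hopfian. If $\Ends(S)$ is self-similar, Theorem~\ref{thm:universal} shows the same.

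In the remaining case $S$ has no planar ends, and the ends of maximal rank form a finite invariant set, so hypothesis (3) of Theorem~\ref{thm:rigid} holds. Every injective endomorphism of $\Map(S)$ is then conjugation by a homeomorphism, and hence surjective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
If $S$ has one end, then $\PMap(S)=\Map(S)$ and Theorem~\ref{thm:universal} applies. Otherwise, apply Theorem~\ref{thm:rigid}(1) with $H=\PMap(S)$ and $\Sigma=S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} \emph{AimPL: Surfaces of infinite type}, \url{http://aimpl.org/genusinfinity}.

\bibitem{Al} D. Allcock, \emph{Hyperbolic surfaces with prescribed infinite symmetry groups}, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{AoPV} T. Aougab, P. Patel and N. G. Vlamis, \emph{Isometry groups of infinite-genus hyperbolic surfaces}, Math. Ann. 381 (2021).

\bibitem{A+} J. Aramayona, R. De Pool, R. Skipper, J. Tao, N. G. Vlamis and X. Wu, \emph{Non-planar ends are continuously unforgettable}, arXiv:2409.05502.

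\bibitem{ALM} J. Aramayona, C. J. Leininger and A. McLeay, \emph{Big mapping class groups and the co-Hopfian property}, Michigan Math. J. 74 (2024); arXiv:2101.07188.

\bibitem{ArPV} J. Aramayona, P. Patel and N. G. Vlamis, \emph{The first integral cohomology of pure mapping class groups}, Int. Math. Res. Not. (2020).

\bibitem{BDR} J. Bavard, S. Dowdall and K. Rafi, \emph{Isomorphisms between big mapping class groups}, Int. Math. Res. Not. (2020).

\bibitem{BM} R. W. Bell and D. Margalit, \emph{Braid groups and the co-Hopfian property}, J. Algebra 303 (2006).

\bibitem{Br} M. R. Bridson, \emph{On the dimension of CAT(0) spaces where mapping class groups act}, J. Reine Angew. Math. 673 (2012).

\bibitem{CC} D. Calegari and L. Chen, \emph{Big mapping class groups and rigidity of the simple circle}, Ergodic Theory Dynam. Systems 41 (2021).

\bibitem{Di} R. Dickmann, \emph{Automatic continuity of pure mapping class groups}, arXiv:2306.02599.

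\bibitem{DNT} J. D. Dixon, P. M. Neumann and S. Thomas, \emph{Subgroups of small index in infinite symmetric groups}, Bull. London Math. Soc. 18 (1986).

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{HMV} J. Hern\'andez Hern\'andez, I. Morales and F. Valdez, \emph{The Alexander method for infinite-type surfaces}, Michigan Math. J. 68 (2019).

\bibitem{IM} N. V. Ivanov and J. D. McCarthy, \emph{On injective homomorphisms between Teichm\"uller modular groups I}, Invent. Math. 135 (1999).

\bibitem{Ke} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983).

\bibitem{MR} K. Mann and K. Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. 27 (2023).

\bibitem{MS} S. Mazurkiewicz and W. Sierpi\'nski, \emph{Contribution \`a la topologie des ensembles d\'enombrables}, Fund. Math. 1 (1920).

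\bibitem{Ri} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963).

\bibitem{SW} H. Short and B. Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. 46 (2000).

\end{thebibliography}

\end{document}
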